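\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools,enumerate,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\R}{\mathbb{R}}

\title[Unique continuation for KP-II]{Uniqueness from two times for the Kadomtsev--Petviashvili II equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q53, 35B60}
\keywords{Dispersive equations; unique continuation; Carleman estimates}

\begin{document}

\begin{abstract}
We study unique continuation from two times for the Kadomtsev--Petviashvili II equation.

We show that two solutions must coincide when, at two instants, their difference decays like $e^{-ax^{3/2}}$ as $x\to+\infty$ with large enough constants. The solutions themselves need not decay, and the difference has to be small only inside two parabolas. The exponent $3/2$ is optimal, and we find the infimum of the constants that can be used at the later instant.
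\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is unique continuation for the equation
\begin{equation}\label{KP}
\partial_x\big(\partial_tu+\partial_x^3u+\partial_xN(u)\big)+\Delta_yu=0,\qquad (x,y)\in\R\times\R^d,\quad t\in[0,T],
\end{equation}
where $d\geq1$ and $N\in C^2(\R)$ is real. For $d=1$ and $N(u)=u^2/2$ this is the KP-II equation, proposed by Kadomtsev and Petviashvili~\cite{KP} for long waves that travel in the $x$ direction and vary slowly across it. Reversing the sign of $\Delta_y$ gives KP-I. These equations and the Zakharov--Kuznetsov (ZK) equation are the standard two-dimensional extensions of the Korteweg--de Vries (KdV) equation. Unlike ZK, equation~\eqref{KP} is nonlocal once it is solved for $\partial_tu$.

\medskip
Bourgain~\cite{B} proved that KP-II is globally well posed in $H^s(\R^2)$ for $s\geq0$. The critical theory is developed in~\cite{HHK}. For perturbations of line solitons, which do not decay in $y$, see~\cite{MST,Mi}.

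\medskip
We ask how small the difference of two distinct solutions of~\eqref{KP} can be at two different times. The results we know of concern one solution with compact support. Panthee~\cite{Pa} for KP-II, and Esfahani and Pastor~\cite{EP} for KP-I, showed that such a solution is zero if its support stays compact during a time interval. Isaza and Mej\'ia reduced the interval to two instants.

\begin{theorem}[\cite{IM}]\label{thm:IM}
A sufficiently smooth solution of the KP-II equation whose support is compact at two different times is identically zero.
\end{theorem}

\begin{remark}
Much more is known for local models. Escauriaza, Kenig, Ponce and Vega~\cite{EKPV} proved that two regular and localized solutions of KdV agree if their difference lies in $L^2(e^{ax_+^{3/2}}dx)$ at $t=0$ and $t=1$, with $a$ large. Here $x_+=\max\{x,0\}$. For ZK, Bustamante, Isaza and Mej\'ia~\cite{BIM} obtained such a theorem with a radial weight. Cossetti, Fanelli and Linares~\cite{CFL} then showed that the weight $e^{a\abs{x}^{3/2}}$, which ignores the transverse variable, is enough.

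Theorem~\ref{thm:IM} falls short of these results in two ways. It says nothing about two nonzero solutions, and it does not allow decay in place of compact support. To our knowledge, neither restriction has been removed for the KP equations. For other nonlocal models, see the survey~\cite{LP}.
\end{remark}

The linear flow indicates what to expect. After conjugation by $e^{\lambda x}$, $\lambda>0$, the symbol of its generator has real part
\[
\lambda^3-3\lambda\xi^2-\frac{\lambda\abs{\eta}^2}{\xi^2+\lambda^2}.
\]
The maximum of this expression is $\lambda^3$, as for the Airy equation. This suggests a tail $\abs{u}^2\approx\exp(-4x^{3/2}/\sqrt{27t})$ on the right, with no role for decay in $y$.

We consider real distributional solutions $u_1,u_2$ of~\eqref{KP} such that
\begin{equation}\label{H}
u_j,\ \partial_xu_j\in L^\infty(\R^{1+d}\times(0,T)),\qquad u_1-u_2\in C([0,T];L^2(\R^{1+d})).
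\end{equation}
This class contains the $H^3$ solutions of KP-II and the $H^3$ perturbations of a line soliton. We write $L^2(\omega)$ for $L^2(\R^{1+d},\omega\,dx\,dy)$. Our first result is the following.

\begin{theorem}\label{thm:main}
Let $u_1,u_2$ be solutions of~\eqref{KP} satisfying~\eqref{H}. Suppose that
\[
u_1(0)-u_2(0)\in L^2\big(e^{ax_+^{3/2}}\big),\qquad u_1(T)-u_2(T)\in L^2\big(e^{bx_+^{3/2}}\big),
\]
where $a,b>0$ and $a^{-2}+8b^{-2}<9T/2$. Then $u_1\equiv u_2$. In particular, one can take $a=b>\sqrt{2/T}$.
\end{theorem}

The half-space $x>0$ can be replaced by a much smaller region. Fix $s\in(T,\infty]$ and set
\[
X_t=x-\frac{\abs{y}^2}{4(s-t)},
\]
so that $X_t=x$ when $s=\infty$.

\begin{theorem}\label{thm:parabola}
Let $u_1,u_2$ be solutions of~\eqref{KP} satisfying~\eqref{H}. Suppose that
\[
u_1(0)-u_2(0)\in L^2\big(e^{a(X_0)_+^{3/2}}\big),\qquad u_1(T)-u_2(T)\in L^2\big(e^{b(X_T)_+^{3/2}}\big).
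\]
Then $u_1\equiv u_2$ in each of the following cases:
\begin{enumerate}[(i)]
\item $a>0$ is arbitrary and $b\geq b_0(a,T,s)$;
\item $b>4/\sqrt{27T}$ is arbitrary and $a\geq a_0(b,T,s)$.
\end{enumerate}
The constants $a_0,b_0$ do not depend on $d$, $N$ or the solutions.
\end{theorem}

For example, two solutions that agree in $\{4sx>\abs{y}^2\}$ at time $0$ and in $\{4(s-T)x>\abs{y}^2\}$ at time $T$ are equal. These regions contain no open cone. The second one is as thin as we wish when $s$ is close to $T$.

\medskip
To handle the parabolas we use the change of variables
\begin{equation}\label{lens}
X=x-\frac{\abs{y}^2}{4(s-t)},\qquad Y=\frac{y}{\ell(t)},\qquad \ell(t)=1-\frac ts .
\end{equation}
It is a form of the classical link between KP and Johnson's cylindrical KP equation~\cite{J,KMS}. In these variables the difference of two solutions, suitably normalized, satisfies an equation of the type
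\begin{equation}\label{lin}
\partial_x\big(\partial_tw+\partial_x^3w+\partial_x(Vw)\big)+c(t)\Delta_yw=0 .
\end{equation}
Both theorems therefore follow from a linear statement.

\begin{theorem}\label{thm:linear}
Let $V$ be real with $V,\partial_xV\in L^\infty(\R^{1+d}\times(0,T))$. Let $c\in C^1([0,T])$ be positive, with $c'\leq Kc$ for some $K>0$. Let $w\in C([0,T];L^2(\R^{1+d}))$ be a real distributional solution of~\eqref{lin} with
\[
w(0)\in L^2\big(e^{ax_+^{3/2}}\big),\qquad w(T)\in L^2\big(e^{bx_+^{3/2}}\big),\qquad a,b>0.
\]
Then $w\equiv0$ in each of the following cases:
\begin{enumerate}[(i)]
\item $b\geq b_0(a,T,K)$;
\item $b>4/\sqrt{27T}$ and $a\geq a_0(b,T,K)$;
\item $c$ is constant and $a^{-2}+8b^{-2}<9T/2$.
\end{enumerate}
\end{theorem}

The next theorem shows that these results are optimal in the exponent and in the threshold for $b$. Its first part is a persistence property of the kind obtained in~\cite{ILP} for KdV and in~\cite{CFL} for ZK.

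\begin{theorem}\label{thm:optimal}
Let $u_1\not\equiv u_2$ be solutions of~\eqref{KP} satisfying~\eqref{H}, and put
\[
a_*(t)=\sup\big\{a\geq0\colon u_1(t)-u_2(t)\in L^2\big(e^{a(X_t)_+^{3/2}}\big)\big\}.
\]
If $a_*(0)>0$, then $a_*(t)^{-2}\leq a_*(0)^{-2}+27t/16$ for $t\in[0,T]$. If $a_*(0)=\infty$, then
\[
a_*(t)=\frac4{\sqrt{27t}},\qquad 0<t\leq T.
\]
\end{theorem}

\begin{remark}
Take $u_2=0$, and let $u_1\in C([0,T];H^3(\R^2))$ be the solution of KP-II, given by~\cite{B}, with nonzero datum $\partial_x\psi$, $\psi\in C_0^\infty(\R^2)$. Theorem~\ref{thm:optimal} shows that uniqueness fails for every $a$ when $b<4/\sqrt{27T}$. It also fails for all $a,b$ if the exponent $3/2$ is lowered.
\end{remark}

For a single solution, the sign of the quadratic nonlinearity gives a strong conclusion by an elementary argument, for KP-I as well as for KP-II. We have not seen the following statement in the literature. Its mechanism is the singularity of the symbol at the origin, which also lies behind the results of~\cite{Io} and~\cite{dBS}.

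\begin{theorem}\label{thm:one}
Let $\sigma=\pm1$, and let $u\in C([0,T];L^2(\R^{1+d}))$ be a real distributional solution of
\[
\partial_x\big(\partial_tu+\partial_x^3u+\tfrac12\partial_x(u^2)\big)+\sigma\Delta_yu=0.
\]
If $(1+\abs{x}+\abs{y}^2)\,u(t)\in L^1(\R^{1+d})$ for $t=0$ and $t=T$, then $u\equiv0$.
\end{theorem}

\begin{remark}
The proof of Theorem~\ref{thm:one} does not extend to pairs, because $u_1^2-u_2^2$ has no sign. The proof of Theorem~\ref{thm:linear} uses $c>0$. Thus we do not settle the problem for two solutions of KP-I. Nor do we determine the exact set of pairs $(a,b)$ that force uniqueness for KP-II.
\end{remark}

The proof of Theorem~\ref{thm:linear} follows the strategy of~\cite{EKPV,CFL}. Exponential weights in the single variable $x$ give an upper bound, a Carleman estimate proved by a positive commutator gives a lower bound, and the two are incompatible. The Carleman weight in those papers has a quadratic exponent, and it does not turn $\partial_x^{-1}$ into a Fourier multiplier. We keep the exponent \emph{linear} in $x$ and let its slope increase with time. The conjugated nonlocal term is then an explicit multiplier, and it enters the commutator with a good sign. The result is a differential inequality for the rate of decay. The use of an integrating factor in time, and of a convexity inequality for a decay rate, is inspired by~\cite{EKPV2}.

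\medskip
Section~2 contains the two bounds and the proof of Theorem~\ref{thm:linear}. In Section~3 we return to the nonlinear equation. Theorems~\ref{thm:optimal} and~\ref{thm:one} are proved in Sections~4 and~5. The appendix establishes the persistence of exponential decay.

\section{Proof of Theorem~\ref{thm:linear}}

Throughout, $\norm{\cdot}$ is the norm of $L^2(\R^{1+d})$ and $\norm{\cdot}_I$ is the norm of $L^2(\R^{1+d}\times I)$. The Fourier transform is $\widehat g(\xi,\eta)=\int e^{-i(x\xi+y\cdot\eta)}g\,dx\,dy$. On the set $\xi\neq0$, equation~\eqref{lin} reads
\begin{equation}\label{fourier}
\partial_t\widehat w=i\omega\,\widehat w-i\xi\,\widehat{Vw},\qquad \omega(\xi,\eta,t)=\xi^3-c(t)\frac{\abs{\eta}^2}{\xi}.
\end{equation}
It is convenient to have a solution for all $t\geq0$. For $t>T$ we set $V=0$ and $c(t)=c(T)e^{(t-T)c'(T)/c(T)}$, and we continue $w$ by $\widehat w(t)=\exp(i\int_T^t\omega)\,\widehat w(T)$. The hypotheses on $V$, $c$ and $w$ are preserved.

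We measure the decay of $w$ by the function
\begin{equation}\label{def:m}
m(t)=\limsup_{\lambda\to\infty}\lambda^{-3}\log\norm{e^{\lambda x}w(t)}.
\end{equation}
Suppose that $w\not\equiv0$ and $m(0)<\infty$. Then $e^{\lambda x}w(0)\in L^2$ for every $\lambda>0$. By Theorem~\ref{thm:persistence}, $w(t)\neq0$ for all $t$, the norm $\norm{e^{\lambda x}\partial_xw}_I$ is finite for bounded $I$, and
\begin{equation}\label{forward}
\norm{e^{\lambda x}w(t_2)}\leq e^{(\lambda^3+C(1+\lambda))(t_2-t_1)}\norm{e^{\lambda x}w(t_1)},\qquad 0\leq t_1\leq t_2,\quad\lambda>0.
\end{equation}
If $g\neq0$, there are $R,\kappa>0$ with $\norm{e^{\lambda x}g}\geq\kappa e^{-\lambda R}$ for all $\lambda>0$. Hence
\begin{equation}\label{slope}
0\leq m(t_2)\leq m(t_1)+t_2-t_1<\infty,\qquad 0\leq t_1\leq t_2 .
\end{equation}

\subsection{Lower bound}
For $B>1$ let $J_B=(0,K^{-1}\log B)$, and define on this interval
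\[
\mu(t)=\frac1{B-e^{Kt}},\qquad \nu(t)=\frac{\mu'(t)}{\mu(t)}=\frac{Ke^{Kt}}{B-e^{Kt}} .
\]
Then $\mu'>0$, $\mu''/\mu'=2\nu+K$ and $\nu'=\nu^2+K\nu$. The goal of this subsection is the following theorem.

\begin{theorem}\label{thm:lower}
Suppose that $w\not\equiv0$ and $m(0)<\infty$. Then $m$ is locally Lipschitz on $(0,\infty)$, and for every $B>1$
\begin{equation}\label{ODE}
m''+6\nu^2m\geq(4\nu-K)(1-m')\qquad\text{in }\mathcal D'(J_B).
\end{equation}
Moreover, with the conventions $1/0=\infty$ and $1/\infty=0$,
\begin{equation}\label{lower}
0\leq1-m'(t)\leq\frac32\,e^{Kt}\Big(\int_0^t\frac{d\tau}{m(\tau)}\Big)^{-1}\qquad\text{for a.e. }t>0.
\end{equation}
\end{theorem}

We begin with the leading part of the equation,
\[
P=\partial_t+\partial_x^3+c(t)\partial_x^{-1}\Delta_y,\qquad \partial_x^{-1}g(x)=-\int_x^\infty g .
\]
For $\lambda>0$ the operator $e^{\lambda x}\partial_x^{-1}e^{-\lambda x}$ is the bounded multiplier $(i\xi-\lambda)^{-1}$, which inverts $\partial_x-\lambda$. So for our solution, \eqref{lin} is equivalent to $Pw+\partial_x(Vw)=0$.

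With $\zeta=\xi+i\lambda$, define real symbols $p$ and $r$ by $p+ir=i\omega(\zeta,\eta,t)$. Then
\begin{gather}
e^{\lambda x}\big(\partial_x^3+c\,\partial_x^{-1}\Delta_y\big)e^{-\lambda x}=-p(D)-ir(D),\notag\\
p=\lambda^3-3\lambda\xi^2-E,\qquad E=\frac{c\,\lambda\abs{\eta}^2}{\xi^2+\lambda^2}\geq0.\label{p}
\end{gather}
We need two identities. The first is a Cauchy--Riemann equation in $\zeta$, and the second follows by differentiating~\eqref{p}:
\begin{equation}\label{key}
\partial_\xi r=-\partial_\lambda p,\qquad \lambda\,\partial_\lambda p-p=2\lambda^3+\frac{2\lambda^2}{\xi^2+\lambda^2}E\geq2\lambda^3 .
\end{equation}

For a function $\Psi$ of time, set
\[
\mathcal L\Psi=\Psi''-(2\nu+K)\Psi'=\mu'\Big(\frac{\Psi'}{\mu'}\Big)'=(\mu')^2\frac{d^2\Psi}{d\mu^2}.
\]
We call $\Psi\in C^\infty(J_B)$ a \emph{barrier} if
\begin{equation}\label{barrier}
\mathc L\Psi<(4\nu-K)\mu^3\qquad\text{on }J_B.
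\end{equation}
Let $I\subset J_B$ be a compact interval. We call $g$ \emph{admissible} if it vanishes for $t$ near the endpoints of $I$ and if $e^{\lambda x}g$, $e^{\lambda x}\partial_xg$, $e^{\lambda x}Pg$ belong to $L^2(\R^{1+d}\times I)$ for all $\lambda>0$.

\begin{lemma}\label{lem:carleman}
Let $\Psi$ be a barrier and $\phi(x,t)=\Lambda\mu(t)x-\Lambda^3\Psi(t)$. There is a constant $C$ such that
\begin{equation}\label{carleman}
\Lambda^{3/2}\norm{e^\phi g}_I+\Lambda^{1/2}\norm{\partial_x(e^\phi g)}_I\leq C\norm{e^\phi Pg}_I
\end{equation}
for all $\Lambda\geq1$ and all admissible $g$.
\end{lemma}

\begin{proof}
Convolution in $(x,y)$ with a compactly supported mollifier commutes with $P$ and converges in every $L^2(e^{2\lambda x})$. For fixed $\Lambda$, the weight $e^{\phi}$ is dominated by a multiple of $e^{\lambda_1x}+e^{\lambda_2x}$ for some $\lambda_1,\lambda_2>0$. We may therefore assume that $e^{\lambda x}g$ and $e^{\lambda x}Pg$ lie in $L^2(I;H^k)$ for all $\lambda>0$ and all $k$. The same is then true of $e^{\lambda x}\partial_tg$. Powers of $x$ are absorbed by small changes of $\lambda$, so $f=e^\phi g$ satisfies $x^jf\in H^1(I;H^k)$ for all $j,k$. This justifies the integrations by parts below.

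From now on $\lambda=\Lambda\mu(t)$. We have $e^\phi Pg=(\mathcal A-\mathcal S)f$, where
\[
\mathcal A=\partial_t-ir(D),\qquad \mathcal S=\Lambda\mu'x-\Lambda^3\Psi'+p(D)
\]
are skew-symmetric and symmetric, respectively. Put $\rho=1/\mu'$. Expanding the square gives
\begin{equation}\label{square}
\norm{\rho^{1/2}(\mathcal A-\mathcal S)f}_I^2\geq-2\operatorname{Re}\langle\mathcal Af,\rho\mathcal Sf\rangle=\big\langle[\mathcal A,\rho\mathcal S]f,f\big\rangle .
\end{equation}
The choice of $\rho$ makes the coefficient of $x$ independent of time:
\[
\rho\mathcal S=\Lambda x-\Lambda^3\Psi'/\mu'+\rho\,p(D).
\]
We have $\rho'/\rho=-(2\nu+K)$, and the total time derivative of $p$ is $\nu\lambda\,\partial_\lambda p-(c'/c)E$. Hence $[\partial_t,\rho\mathcal S]$ is the Fourier multiplier with symbol
\[
\rho\Big(-\Lambda^3\mathcal L\Psi-(2\nu+K)p+\nu\lambda\,\partial_\lambda p-\frac{c'}cE\Big).
\]
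Next, $[ir(D),x]=(\partial_\xi r)(D)$. By~\eqref{key}, the commutator $[-ir(D),\rho\mathcal S]$ has symbol $\Lambda\,\partial_\lambda p=\rho\,\nu\lambda\,\partial_\lambda p$. Adding the two, we find that $\rho^{-1}[\mathcal A,\rho\mathcal S]$ has symbol
\begin{multline*}
-\Lambda^3\mathcal L\Psi+2\nu(\lambda\,\partial_\lambda p-p)-K\lambda^3+3K\lambda\xi^2+\Big(K-\frac{c'}c\Big)E\\
\geq\Lambda^3\big((4\nu-K)\mu^3-\mathcal L\Psi\big)+3K\Lambda\mu\,\xi^2 .
\end{multline*}
Here we used~\eqref{p}, \eqref{key} and $c'\leq Kc$. By~\eqref{barrier} and the compactness of $I$, the last expression is at least a positive multiple of $\Lambda^3+\Lambda\xi^2$. Since $\rho$ is bounded above and below on $I$, \eqref{carleman} follows from~\eqref{square} and Plancherel's theorem.
\end{proof}

The lower order term can now be included.

\begin{lemma}\label{lem:carleman2}
In the setting of Lemma~\ref{lem:carleman}, there are $C$ and $\Lambda_0$ such that
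\[
\Lambda^{3/2}\norm{e^\phi g}_I\leq C\norm{e^\phi(Pg+\partial_x(Vg))}_I
\]
for all $\Lambda\geq\Lambda_0$ and all admissible $g$.
\end{lemma}

\begin{proof}
With $f=e^\phi g$ we have $e^\phi\partial_x(Vg)=V\partial_xf+(\partial_xV-\Lambda\mu V)f$. The norm of this function is at most $C(\norm{\partial_xf}_I+\Lambda\norm{f}_I)$. For large $\Lambda$ it is absorbed by the left side of~\eqref{carleman}.
\end{proof}

The Carleman estimate acts on $m$ as a maximum principle.

\begin{lemma}\label{lem:comparison}
Suppose that $w\not\equiv0$ and $m(0)<\infty$. Let $\Psi$ be a barrier and let $t_0<t_1$ be points of $J_B$. If $\mu^3m<\Psi$ at $t_0$ and at $t_1$, then $\mu^3m\leq\Psi$ on $(t_0,t_1)$.
\end{lemma}

\begin{proof}
Fix $t_*\in(t_0,t_1)$. Take $\delta>0$ so small that $t_0+2\delta<t_*$, $t_1+\delta\in J_B$, and
\[
\mu(t)^3\big(m(t_j)+\delta\big)<\Psi(t)\qquad\text{for }t\in[t_j,t_j+\delta],\quad j=0,1.
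\]
By~\eqref{def:m} and~\eqref{forward}, as $\Lambda\to\infty$,
\[
\log\norm{e^{\Lambda\mu(t)x}w(t)}\leq\Lambda^3\mu(t)^3\big(m(t_j)+\delta+o(1)\big)
\]
uniformly for $t\in[t_j,t_j+\delta]$. Thus $\norm{e^\phi w(t)}\leq1$ on these two intervals when $\Lambda$ is large.

Let $I=[t_0,t_1+\delta]$, and choose $\chi\in C_0^\infty((t_0,t_1+\delta))$ equal to $1$ on $[t_0+\delta,t_1]$. The function $g=\chi(t)w$ is admissible, and $Pg+\partial_x(Vg)=\chi'w$. Lemma~\ref{lem:carleman2} yields
\[
\int_{t_0+\delta}^{t_1}\norm{e^\phi w(t)}^2\,dt\leq C_\delta\Lambda^{-3}.
\]
So for every large $\Lambda$ there is $\tau\in[t_*-\delta,t_*]$ with
$\norm{e^{\Lambda\mu(\tau)x}w(\tau)}\leq e^{\Lambda^3\Psi(\tau)}$.

Put $\lambda=\Lambda\mu(t_*-\delta)$ and $\theta=\mu(t_*-\delta)/\mu(\tau)\in(0,1]$. By H\"older's inequality,
\[
\norm{e^{\lambda x}w(\tau)}\leq\norm{w(\tau)}^{1-\theta}e^{\theta\Lambda^3\Psi(\tau)}\leq C\exp\Big(\frac{\lambda^3\,\Psi(\tau)}{\mu(\tau)\mu(t_*-\delta)^2}\Big).
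\]
We pass from $\tau$ to $t_*$ with~\eqref{forward} and let $\Lambda\to\infty$. This gives
\[
m(t_*)\leq\delta+\max_{\tau\in[t_*-\delta,t_*]}\frac{\Psi(\tau)}{\mu(\tau)\mu(t_*-\delta)^2}.
\]
It remains to let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\Psi_0$ solve $\mathcal L\Psi_0=(4\nu-K)\mu^3$ on $J_B$. Given $t_0<t_1$ in $J_B$, let $L$ be the affine function of $\mu$ that agrees with $\mu^3m-\Psi_0$ at $t_0$ and $t_1$. For every $\varepsilon>0$ the function
\[
\Psi=\Psi_0+L+\varepsilon\big(1+\mu(t_1)^2-\mu^2\big)
\]
satisfies the hypotheses of Lemma~\ref{lem:comparison}. Letting $\varepsilon\to0$, we obtain $\mu^3m-\Psi_0\leq L$ on $(t_0,t_1)$.

Thus $\mu^3m-\Psi_0$ is a finite convex function of $\mu$. It follows that $m$ is locally Lipschitz and that $\mathcal L(\mu^3m)\geq(4\nu-K)\mu^3$ in distributions. Using $\nu'=\nu^2+K\nu$, we compute
\[
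\mathcal L(\mu^3m)=\mu^3\big(m''+(4\nu-K)m'+6\nu^2m\big),
\]
which proves~\eqref{ODE}.

Now put $q=1-m'$ and $Q=e^{-Kt}q$. By~\eqref{slope}, $q\geq0$. Inequality~\eqref{ODE} says that
\begin{equation}\label{Q}
-e^{Kt}Q'\geq4\nu q-6\nu^2m\qquad\text{in }\mathcal D'(J_B).
\end{equation}
When $B\to\infty$, $\nu$ tends to $0$ locally uniformly. So $Q$ has a nonincreasing representative, which we use from now on, and \eqref{Q} is an inequality between measures. It therefore holds almost everywhere with the pointwise derivative $Q'$.

For fixed $t$, the values $\nu(t)$ that come from rational $B>e^{Kt}$ are dense in $(0,\infty)$. Hence, for a.e. $t$, \eqref{Q} holds with every number $\nu>0$. At such a point $q>0$ forces $m>0$, and the choice $\nu=q/(3m)$ gives
\[
\Big(\frac1Q\Big)'\geq\frac{2e^{Kt}}{3m}\geq\frac2{3m}.
\]
If $Q(t)=0$, then~\eqref{lower} is trivial. If $Q(t)>0$, then $1/Q$ is positive and nondecreasing on $(0,t]$. Consequently $1/Q(t)\geq\frac23\int_0^td\tau/m(\tau)$, which is~\eqref{lower}.
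\end{proof}

\subsection{Upper bound}
The hypotheses at the two times bound $m$ from above. We also record the converse, which is needed in Section~4.

\begin{lemma}\label{lem:upper}
Let $0\neq g\in L^2(\R^{1+d})$ and $a_*=\sup\{a\geq0\colon g\in L^2(e^{ax_+^{3/2}})\}$. Then
\[
\limsup_{\lambda\to\infty}\lambda^{-3}\log\norm{e^{\lambda x}g}=\frac{16}{27a_*^2}.
\]
\end{lemma}

\begin{proof}
The left side is nonnegative, as noted before~\eqref{slope}. It is at most the right side because
\[
\lambda x\leq\frac a2\,x_+^{3/2}+\frac{16\lambda^3}{27a^2},\qquad x\in\R,\quad a,\lambda>0.
\]
Conversely, suppose that the left side is less than $\beta$. For large $R$ and $\lambda=(R/3\beta)^{1/2}$,
\[
\int_{x>R}\abs{g}^2\leq e^{-2\lambda R+2\beta\lambda^3}=\exp\Big(-\frac{4R^{3/2}}{\sqrt{27\beta}}\Big).
\]
Summing over the slabs $R<x\leq R+1$, $R\in\mathbb N$, shows that $a_*\geq4/\sqrt{27\beta}$.
\end{proof}

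\subsection{Conclusion of the proof}
Suppose that $w\not\equiv0$. By Theorem~\ref{thm:persistence}(i), Lemma~\ref{lem:upper} and~\eqref{slope},
\begin{equation}\label{upper}
m(t)\leq\alpha+t,\qquad m(T)\leq\beta,\qquad\text{where}\quad\alpha=\frac{16}{27a^2},\quad\beta=\frac{16}{27b^2}.
\end{equation}
In each case we use Theorem~\ref{thm:lower} to contradict the bound on $m(T)$.

\subsubsection*{Case (i)}
By~\eqref{lower} and~\eqref{upper}, $1-m'\leq M:=3e^{KT}(\alpha+T)/T$ a.e. on $(T/2,T)$. Hence
\[
m(t)\leq m(T)+M(T-t),\qquad T/2\leq t\leq T.
\]
Choose $\delta=\delta(a,T,K)\in(0,T/4)$ so small that
\[
\int_{T/2}^{T-\delta}\frac{d\tau}{\delta+M(T-\tau)}\geq3e^{KT}.
\]
This is possible because the integral diverges as $\delta\to0$. If $m(T)\leq\delta$, then~\eqref{lower} gives $m'\geq1/2$ a.e. on $(T-\delta,T)$, and so $m(T)\geq m(T-\delta)+\delta/2\geq\delta/2$. Thus $m(T)\geq\delta/2$ in any event. This contradicts~\eqref{upper} as soon as $b$ is so large that $\beta<\delta/2$.

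\subsubsection*{Case (ii)}
Here $\beta<T$. Fix $t_*=(T-\beta)/2$, so that $T-t_*>\beta$. By~\eqref{lower} and~\eqref{upper},
\[
m'(t)\geq1-\frac{3e^{KT}}{2\log(1+t_*/\alpha)}\qquad\text{for a.e. }t\in(t_*,T).
\]
Since $m(t_*)\geq0$, we obtain
\[
m(T)\geq(T-t_*)\Big(1-\frac{3e^{KT}}{2\log(1+t_*/\alpha)}\Big).
\]
The right side exceeds $\beta$ when $a\geq a_0(b,T,K)$.

\subsubsection*{Case (iii)}
Now every $K>0$ is allowed. Take $B=e^{4KT/3}$ in~\eqref{ODE} and let $K\to0$. With $z=4T/3-t$ we have $\nu\to1/z$ locally uniformly, and so
\[
m''+\frac{6m}{z^2}\geq\frac4z(1-m')\qquad\text{in }\mathcal D'(0,4T/3).
\]
This says that $H=m/z^2-2/z$ is a convex function of $t$. By~\eqref{upper} and $m\geq0$,
\[
H(0^+)\leq\frac{9\alpha}{16T^2}-\frac3{2T},\qquad H(T/3)\geq-\frac2T,\qquad H(T)\leq\frac{9\beta}{T^2}-\frac6T .
\]
The inequality $H(T/3)\leq\frac23H(0^+)+\frac13H(T)$ then gives $\alpha+8\beta\geq8T/3$. That is, $a^{-2}+8b^{-2}\geq9T/2$, contrary to the hypothesis. \qed

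\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:parabola}}

Let $v=u_1-u_2$ and $U=\int_0^1N'(u_2+\theta v)\,d\theta$. By~\eqref{H}, the functions $U$ and $\partial_xU$ are bounded, and
\[
\partial_x\big(\partial_tv+\partial_x^3v+\partial_x(Uv)\big)+\Delta_yv=0 .
\]
This is~\eqref{lin} with $c=1$. Theorem~\ref{thm:main}, and Theorem~\ref{thm:parabola} with $s=\infty$, follow at once from Theorem~\ref{thm:linear}.

Let now $s<\infty$. Using~\eqref{lens}, define $w$ and $V$ by
\begin{equation}\label{def:w}
v(x,y,t)=\ell^{-d/2}w(X,Y,t),\qquad U(x,y,t)=V(X,Y,t).
\end{equation}
Then $\partial_x=\partial_X$. With $h=\abs{y}^2/(4(s-t)^2)$, the chain rule gives
\begin{align*}
\ell^{d/2}\,\partial_x\partial_tv&=\partial_X\partial_tw-h\,\partial_X^2w+\frac1{s-t}\Big(Y\cdot\nabla_Y+\frac d2\Big)\partial_Xw,\\
\ell^{d/2}\,\Delta_yv&=\ell^{-2}\Delta_Yw+h\,\partial_X^2w-\frac1{s-t}\Big(Y\cdot\nabla_Y+\frac d2\Big)\partial_Xw .
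\end{align*}
When we add these identities, the last two terms of each line cancel. Hence $w$ solves~\eqref{lin} in the variables $(X,Y)$, with
\[
c=\ell^{-2},\qquad \frac{c'}c=\frac2{s-t}\leq K:=\frac2{s-T}.
\]
The functions $V$ and $\partial_XV$ are bounded. The maps $v(t)\mapsto w(t)$ are unitary and strongly continuous in $t$, so $w\in C([0,T];L^2)$. Finally,
\begin{equation}\label{weights}
\int e^{a(X_t)_+^{3/2}}\abs{v(t)}^2\,dx\,dy=\int e^{aX_+^{3/2}}\abs{w(t)}^2\,dX\,dY .
\end{equation}
Cases (i) and (ii) of Theorem~\ref{thm:linear} give $w\equiv0$, that is, $u_1\equiv u_2$. \qed

\section{Proof of Theorem~\ref{thm:optimal}}

Let $w$ be as in~\eqref{def:w}, with $w=v$ if $s=\infty$, and let $m$ be given by~\eqref{def:m}. By Theorem~\ref{thm:persistence}(i), Lemma~\ref{lem:upper} and~\eqref{weights},
\[
m(t)=\frac{16}{27a_*(t)^2},\qquad 0\leq t\leq T.
\]
The first assertion is therefore the inequality $m(t)\leq m(0)+t$ from~\eqref{slope}.

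If $a_*(0)=\infty$, then $0\leq m(t)\leq t$. Hence $\int_0^td\tau/m(\tau)=\infty$ for every $t>0$, and~\eqref{lower} gives $m'=1$ almost everywhere. Since $m$ is locally Lipschitz and $m(0^+)=0$, we conclude that $m(t)=t$. This is the second assertion. \qed

\section{Proof of Theorem~\ref{thm:one}}

Let $\omega=\xi^3-\sigma\abs{\eta}^2/\xi$. Since $u^2\in C([0,T];L^1)$, the equation gives
\begin{equation}\label{duhamel}
\widehat u(\xi,\eta,T)-e^{iT\omega}\,\widehat u(\xi,\eta,0)=-\frac{i\xi}2\int_0^Te^{i(T-t)\omega}\,\widehat{u^2}(\xi,\eta,t)\,dt .
\end{equation}
Both sides are continuous on $\{\xi\neq0\}$, so the identity holds at every point of this set.

Fix $\kappa\neq0$, and take $\eta=(\varepsilon,0,\dots,0)$ and $\xi=-\sigma\varepsilon^2/\kappa$. Then $\omega=\kappa+O(\varepsilon^6)$ as $\varepsilon\to0$. By the moment hypothesis and dominated convergence,
\[
\widehat u(\xi,\eta,jT)=A_j+B_j\varepsilon+\Big(\frac{C_j}\kappa+D_j\Big)\varepsilon^2+o(\varepsilon^2),\qquad j=0,1,
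\]
with coefficients independent of $\kappa$. Comparing the terms of order $\varepsilon^2$ in~\eqref{duhamel}, we get
\[
C_1+\kappa D_1-e^{iT\kappa}(C_0+\kappa D_0)=\frac{i\sigma}2\int_0^Te^{i(T-t)\kappa}\norm{u(t)}^2\,dt .
\]
By the Riemann--Lebesgue lemma, the right side tends to $0$ as $\kappa\to\infty$. This forces first $D_0=D_1=0$ and then $C_0=C_1=0$. The integral therefore vanishes for every $\kappa\neq0$. By uniqueness for the Fourier transform, $\norm{u(t)}=0$ on $[0,T]$. \qed

\appendix
\section{Persistence properties}

This appendix adapts Kato's weighted energy method~\cite{K} to~\eqref{lin}. The favourable sign of the transverse term in KP-II is well known; see for instance~\cite{dBM,Mi}. We give the proof because we need it for $L^2$ solutions and with the exact coefficient of $\lambda^3$.

\begin{theorem}\label{thm:persistence}
Let $V$ be real with $V,\partial_xV\in L^\infty$, let $c$ be continuous and positive, and let $w\in C([0,T];L^2)$ be a real distributional solution of~\eqref{lin}.
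\begin{enumerate}[(i)]
\item If $w(t)=0$ for one $t\in[0,T]$, then $w\equiv0$.
\item If $\lambda>0$ and $e^{\lambda x}w(0)\in L^2$, then $e^{\lambda x}\partial_xw\in L^2(\R^{1+d}\times(0,T))$. Moreover, \eqref{forward} holds for $0\leq t_1\leq t_2\leq T$, with $C$ depending only on $\norm{V}_\infty$ and $\norm{\partial_xV}_\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\varphi=\varphi(x)$ be smooth, positive and bounded, with bounded derivatives. Assume that either $\varphi'>0$ everywhere or $\varphi\equiv1$. We claim that
\begin{equation}\label{kato}
\int\varphi\,w(t_2)^2+3\int_{t_1}^{t_2}\!\!\int\varphi'(\partial_xw)^2\leq\int\varphi\,w(t_1)^2+\int_{t_1}^{t_2}\!\!\int\big(\varphi'''+\varphi'V-\varphi\,\partial_xV\big)w^2 ,
\end{equation}
where the second term on the left is absent if $\varphi\equiv1$.

Let $J_\varepsilon$ be a mollifier in the variable $x$ alone. Let $\vartheta\in C_0^\infty(\{\xi\neq0\})$ be an even function of $(\xi,\eta)$ with $0\leq\vartheta\leq1$. Set $z=\vartheta(D)J_\varepsilon w$, and let $Z$ be the vector field with $\widehat Z=(\eta/\xi)\widehat z$. Then $z$ and $Z$ are real, lie in every $H^k$, and satisfy $\partial_xZ=\nabla_yz$. By~\eqref{fourier},
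\[
\partial_tz+\partial_x^3z+c\operatorname{div}_yZ=-\vartheta(D)\,\partial_xJ_\varepsilon(Vw).
\]
We multiply by $2\varphi z$ and integrate. The transverse term is nonnegative:
\[
2c\int\varphi z\operatorname{div}_yZ=-2c\int\varphi\,\partial_xZ\cdot Z=c\int\varphi'\abs{Z}^2\geq0 .
\]
We drop it and let $\vartheta\to1$ almost everywhere, which is possible because only $x$-derivatives remain. For $z=J_\varepsilon w$ we obtain
\[
\int\varphi\,z(t_2)^2+3\int_{t_1}^{t_2}\!\!\int\varphi'(\partial_xz)^2\leq\int\varphi\,z(t_1)^2+\int_{t_1}^{t_2}\!\!\int\big(\varphi'''z^2-2\varphi z\,\partial_xJ_\varepsilon(Vw)\big).
\]
Since $V$ is Lipschitz in $x$, Friedrichs' commutator lemma shows that $\partial_xJ_\varepsilon(Vw)-\partial_x(Vz)\to0$ in $L^2(\R^{1+d}\times(0,T))$ as $\varepsilon\to0$. Also,
\[
-2\int\varphi z\,\partial_x(Vz)=\int(\varphi'V-\varphi\,\partial_xV)z^2 .
\]
Letting $\varepsilon\to0$ and using weak lower semicontinuity, we get~\eqref{kato}.

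\smallskip
(i) Take $\varphi\equiv1$. By Gronwall's lemma, $w$ vanishes at all later times. The change $(x,t)\mapsto(-x,T-t)$ preserves the form of~\eqref{lin} and takes care of the earlier times.

\smallskip
(ii) Take $\varphi_n=e^{2\lambda x}/(1+e^{2\lambda(x-n)})$. Then
\[
0<\varphi_n'\leq2\lambda\varphi_n,\qquad\abs{\varphi_n'''}\leq8\lambda^3\varphi_n,
\]
and $\varphi_n$, $\varphi_n'$ increase to $e^{2\lambda x}$, $2\lambda e^{2\lambda x}$ as $n\to\infty$. Gronwall's lemma and monotone convergence show that $f=e^{\lambda x}w$ is bounded in $L^2$ and that $e^{\lambda x}\partial_xw\in L^2(\R^{1+d}\times(0,T))$. We can now let $n\to\infty$ in~\eqref{kato}:
\[
\norm{f(t_2)}^2+6\lambda\int_{t_1}^{t_2}\norm{\partial_xf-\lambda f}^2\,dt\leq\norm{f(t_1)}^2+\big(8\lambda^3+2C(1+\lambda)\big)\int_{t_1}^{t_2}\norm{f}^2\,dt .
\]
Since $\norm{\partial_xf-\lambda f}^2=\norm{\partial_xf}^2+\lambda^2\norm{f}^2$, we may drop the second term on the left and replace $8\lambda^3$ by $2\lambda^3$. A last application of Gronwall's lemma gives~\eqref{forward}.
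\end{proof}

\end{document}
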